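\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\one}{\mathbf{1}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CK}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\idx}{index}
\DeclareMathOperator{\sign}{sign}

\title{A Direct Proof of the Implementation Theorem\\
for Endomorphisms of the CAR Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of Binnenhei's theorem on the implementation of
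Bogoliubov endomorphisms by Hilbert spaces of isometries. It covers the
Hilbert--Schmidt criterion, the dimension formula and the Wick ordered form of
the implementers, for finite and infinite index alike. The Cuntz relations are
read off from a single orthonormal basis of Fock space. No use is made of
quasi--equivalence of states, of product decompositions of Bogoliubov
operators, or of the known results for automorphisms.
\end{abstract}

\section{Introduction}

A Bogoliubov automorphism of the CAR algebra is unitarily implementable on Fock
space exactly when the off--diagonal part of its one--particle operator is
Hilbert--Schmidt. This is the theorem of Shale and Stinespring \cite{SS65};
normal forms of the implementers were given by Berezin \cite{Ber} and
Ruijsenaars \cite{R78}, among others. Binnenhei \cite{B95} extended both results
to non--surjective Bogoliubov operators $V$. The criterion is unchanged
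\cite[Theorem 3.3]{B95}, but the unitary is replaced by $2^m$ isometries obeying
the Cuntz relations, where $m=\frac12\dim\ker V^*$. The main result of his paper
\cite[Theorem 4.5]{B95} exhibits these isometries in terms of creation and
annihilation operators.

The proof in \cite{B95} has three parts. The criterion is deduced from the
quasi--equivalence theorem of Powers--St{\o}rmer \cite{PS} and Araki \cite{A70}.
The intertwining properties of the implementers come from commutators of Wick
monomials. Completeness is proved by factorizing $V=UW$ and comparing the
implementers of $U$, $W$ and $V$. The later thesis \cite{B98} reorganizes the
theory around extensions of partial Fock states, and again works with
quasi--equivalence and a product decomposition. For finite index the
multiplicity also follows from B\"ockenhauer's decomposition theorem \cite{Bo},
which uses the quasi--equivalence theorem as well.

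We replace each of the three parts by a short argument. Necessity of the
criterion is one estimate involving the number operator. For the construction,
we check only that the implementers intertwine the \emph{creation} operators.
This takes a three--step computation and a two--term recursion. It follows that
the implementers, taken together, carry the occupation number basis onto the
occupation number basis built on a second vacuum. The latter is complete because
the Fock representation is irreducible. Isometry, orthogonality and completeness
of the implementers are thus obtained at the same time, and the relations for
annihilation operators follow by taking adjoints.

The theorem and the formulas for the implementers are Binnenhei's, based on those
of Ruijsenaars. Our tools are familiar from the automorphism case: Gaussian
vectors and the factorization of Wick ordered exponentials
\cite{Ber,R78,PrS,GV}, the comparison of particle number components of a
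transformed vacuum, and the construction of an implementer from such a vacuum
(see \cite{R78} and \cite[Ch.~10]{Tha}). Our contribution is the way in which
they are combined to treat endomorphisms directly.

Section~\ref{sec:pre} fixes notation and contains the lemma on occupation number
bases. It also computes the Watatani index, which is needed only to interpret the
number $2^m$. Section~\ref{sec:imp} proves necessity. Section~\ref{sec:con}
constructs the implementers and ends with the full statement,
Theorem~\ref{th:main}. Apart from the index computation, we use only the
definition of Fock space and the spectral theorem for compact operators. The
other topics of \cite{B95}, namely non--implementable endomorphisms and the
connected components of the semigroup, are not considered.

\section{Preliminaries}\label{sec:pre}

Let $\KK$ be a separable infinite--dimensional Hilbert space with conjugation
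$\Gamma$; scalar products are antilinear in the first argument. Araki's selfdual
CAR algebra $\CK=\CK(\KK,\Gamma)$ is the C*--algebra generated by elements
$B(k)$, linear in $k\in\KK$, with
\[
B(k)^*=B(\Gamma k),\qquad \{B(k),B(k')\}=\ip{\Gamma k,k'}\one .
\]
For a bounded operator $X$ on $\KK$ put $\overline X:=\Gamma X\Gamma$ and
$X^t:=\overline X^{\,*}$. We call $X$ \emph{antisymmetric} if $X^t=-X$, that is,
if the bilinear form $\ip{\Gamma k,Xk'}$ is antisymmetric.

Fix a basis projection $P_1$, i.e.\ an orthogonal projection with
$P_2:=\one-P_1=\overline{P_1}$, and put $\KK_i:=P_i\KK$, $X_{ij}:=P_iXP_j$.
Kernels and ranges of $X_{ij}$ refer to $X_{ij}$ as a map $\KK_j\to\KK_i$, and
$X_{ij}^*$, $X_{ij}^t$ stand for $(X_{ij})^*$, $(X_{ij})^t$.

A \emph{Bogoliubov operator} is an isometry $V$ of $\KK$ with $\overline V=V$. It
induces the endomorphism $\varrho_V(B(k)):=B(Vk)$ of $\CK$, and
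$\ind V^*=\dim\ker V^*$. We have $V_{22}=\overline{V_{11}}$ and
$V_{21}=\overline{V_{12}}$. Taking components of $V^*V=V^tV=\one$ gives
\begin{equation}\label{rel}
V_{11}^*V_{11}+V_{21}^*V_{21}=P_1,\qquad
V_{11}^tV_{21}\text{ and }V_{12}^tV_{22}\text{ are antisymmetric.}
\end{equation}

Let $\FF$ be the antisymmetric Fock space over $\KK_1$, with vacuum $\Omega$ and
annihilation operators $a(f)$. The Fock representation $\pi$ is given by
\[
\pi(k):=\pi(B(k))=a(P_1k)^*+a(\Gamma P_2k).
\]
The vectors $f_1\wedge\dots\wedge f_n=\pi(f_1)\cdots\pi(f_n)\Omega$ with
$f_i\in\KK_1$ span a dense subspace $\DD$, invariant under all $\pi(k)$. If
$(\varepsilon_j)$ is an orthonormal basis of $\KK_1$ and $\phi$ is an
$n$--particle vector, then
\begin{equation}\label{number}
\sum_j\|a(\varepsilon_j)\phi\|^2=n\|\phi\|^2 .
\end{equation}
So only multiples of $\Omega$ are annihilated by all $a(f)$. An operator
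commuting with $\pi(\CK)$ therefore has the cyclic vector $\Omega$ as an
eigenvector and is a scalar. Thus $\pi$ is irreducible.

A \emph{polarization} is a closed subspace $\GG\subset\KK$ with
$\Gamma\GG=\GG^\perp$. A \emph{vacuum} for $\GG$ is a unit vector $\Phi\in\FF$
with $\pi(g)^*\Phi=0$ for all $g\in\GG$.

\begin{Lem}\label{lem:basis}
Let $\Phi$ be a vacuum for a polarization with orthonormal basis $(g_j)$. For
each finite set $\alpha$ of indices put
$\Phi_\alpha:=\prod_{j\in\alpha}\pi(g_j)\,\Phi$, with the factors in some order.

\noindent a) The $\Phi_\alpha$ form an orthonormal basis of $\FF$.

\noindent b) $\Phi_\alpha$ is a vacuum for the polarization obtained by replacing
$g_j$ with $\Gamma g_j$ for all $j\in\alpha$.
\end{Lem}

\begin{proof}
We have $\{\pi(g_i),\pi(g_j)\}=0$ and $\{\pi(g_i)^*,\pi(g_j)\}=\delta_{ij}\one$.
Hence
\begin{align*}
\pi(g_j)\Phi_\alpha&=0, &
\pi(g_j)^*\Phi_\alpha&=\pm\Phi_{\alpha\setminus\{j\}} && (j\in\alpha),\\
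\pi(g_j)^*\Phi_\alpha&=0, &
\pi(g_j)\Phi_\alpha&=\pm\Phi_{\alpha\cup\{j\}} && (j\notin\alpha).
\end{align*}
This gives b) and orthonormality. The $g_j$ and $\Gamma g_j$ together form an
orthonormal basis of $\KK$, so the closed span of the $\Phi_\alpha$ is invariant
under $\pi(\CK)$. By irreducibility it equals $\FF$.
\end{proof}

The next lemma plays no role in the construction of implementers. We recall the
following from Watatani \cite[Sections 1.2 and 2.12]{Wat}. Let $\CA\subset\CK$ be
a unital inclusion of C*--algebras with trivial centers and $\CE:\CK\to\CA$ a
conditional expectation. A finite family $(U_\beta)$ with
$X=\sum_\beta\CE(XU_\beta)U_\beta^*$ for all $X\in\CK$ is called a quasi--basis,
and $\idx\CE:=\sum_\beta U_\beta U_\beta^*$. This scalar attains its least
possible value $[\CK:\CA]$ if and only if
\begin{equation}\label{min}
\sum_\beta U_\beta XU_\beta^*=(\idx\CE)\,\CE(X)
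\qquad\text{for all }X\in\CA'\cap\CK .
\end{equation}
We also use that the CAR algebra is simple and has a tracial state $\tau$ which
vanishes on $B(b_1)\cdots B(b_l)$ whenever $l\geq1$ and the $b_j=\Gamma b_j$ are
orthonormal \cite{SS64,A70}. The expectation and quasi--basis below are those of
\cite{B95}; the proof of minimality avoids computing $\CA'\cap\CK$.

\begin{Lem}\label{lem:index}
If $n:=\ind V^*$ is finite, then $[\CK:\varrho_V(\CK)]=2^n$.
\end{Lem}

\begin{proof}
Put $\CA:=\varrho_V(\CK)$. Choose an orthonormal basis $b_1,\dots,b_n$ of
$\ker V^*$ with $\Gamma b_j=b_j$. The self--adjoint unitaries
$U_j:=\sqrt2B(b_j)$ anticommute with each other and with all $B(Vk)$. Let
$U_\beta$, $\beta\subset\{1,\dots,n\}$, be their ordered products. Then
$U_\beta\CA=\CA U_\beta$, the *--algebra $\sum_\beta\CA U_\beta$ is dense in
$\CK$, and $\tau(\CA U_\beta)=0$ for $\beta\neq\emptyset$.

Compress the GNS representation of $\tau$ to the cyclic subspace generated by
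$\CA$, on which the simple algebra $\CA$ acts faithfully. This gives a
$\tau$--preserving conditional expectation with
$\CE(\sum_\beta A_\beta U_\beta)=A_\emptyset$. The $U_\beta$ form a quasi--basis,
so $\idx\CE=2^n$. For $X\in\CA'\cap\CK$, the left side of \eqref{min} commutes
with $\CA$ and with every $U_j$, and the right side is central in $\CA$. Both
sides are therefore scalars, and both have trace $2^n\tau(X)$.
\end{proof}

\section{Implementability of Endomorphisms}\label{sec:imp}

We use the notion of implementability from \cite{B95}, which goes back to
Doplicher and Roberts \cite{DR}.

\begin{Def}
A finite or infinite sequence $(\Psi_i)$ of bounded operators on $\FF$
\emph{implements} $\varrho_V$ if, with strongly convergent sums,
\begin{gather}
\Psi_i^*\Psi_j=\delta_{ij}\one,\qquad\sum_i\Psi_i\Psi_i^*=\one,\label{cuntz}\\
\pi(\varrho_V(A))=\sum_i\Psi_i\pi(A)\Psi_i^*,\qquad A\in\CK.\label{impl}
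\end{gather}
\end{Def}

\begin{Lem}\label{lem:nec}
If $\varrho_V$ is implementable, then $V_{12}$ is Hilbert--Schmidt, and all
implementing sequences have the same length.
\end{Lem}

\begin{proof}
For $f\in\KK_1$ we have $\pi(Vf)^*=\sum_i\Psi_ia(f)\Psi_i^*$. So $\phi$ lies in
the joint kernel of these operators if and only if every $\Psi_i^*\phi$ is a
multiple of $\Omega$. The $\Psi_i\Omega$ thus form an orthonormal basis of this
kernel, which depends only on $V$. This proves the second assertion.

Let $\phi\neq0$ be in the joint kernel, with $n$--particle components $\phi_n$,
and fix $n$ with $\phi_n\neq0$. The $(n+1)$--particle component of
$\pi(Vf)^*\phi=0$ reads
$a(\Gamma V_{21}f)^*\phi_n=-a(V_{11}f)\phi_{n+2}$. By the CAR,
\[
\|V_{21}f\|^2\|\phi_n\|^2
=\|a(\Gamma V_{21}f)\phi_n\|^2+\|a(V_{11}f)\phi_{n+2}\|^2 .
\]
By \eqref{number}, the map $g\mapsto a(g)\phi_l$ has Hilbert--Schmidt norm
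$\sqrt l\,\|\phi_l\|$. Composition with a linear or antilinear contraction does
not increase this norm. Summing over $f$ in an orthonormal basis of $\KK_1$, we
get
\[
\|V_{21}\|_2^2\,\|\phi_n\|^2\leq n\|\phi_n\|^2+(n+2)\|\phi_{n+2}\|^2<\infty .
\]
Hence $V_{21}$ and $V_{12}=\overline{V_{21}}$ are Hilbert--Schmidt.
\end{proof}

\section{Construction of the Implementers}\label{sec:con}

Let $V$ now be a Bogoliubov operator with $V_{12}$ Hilbert--Schmidt.

\subsection{Wick Ordered Exponentials}

Let $H$ be a bounded antisymmetric operator on $\KK$. Write
\[
T:=H_{12},\qquad S:=P_1+H_{11},\qquad R:=H_{21},
\]
and assume that $T$ is Hilbert--Schmidt. The Wick ordered exponential of
\cite{R78,B95} is the series
\begin{equation}\label{wick}
E:=\wick{\exp(b(H)/2)}=\sum_{l_1,l_2,l_3\geq0}
\frac{C^{l_1}M_{l_2}D^{l_3}}{l_1!\,l_2!\,l_3!}
\end{equation}
on $\DD$. With matrix elements in place of the integral kernels used there, and
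$a_i:=a(\varepsilon_i)$, its ingredients are
\begin{gather*}
C:=\tfrac12\sum_{i,j}\ip{\varepsilon_i,T\Gamma\varepsilon_j}\,a_i^*a_j^*,\qquad
D:=\tfrac12\sum_{i,j}\ip{\Gamma\varepsilon_i,R\varepsilon_j}\,a_ia_j,\\
M_l:=\sum\ip{\varepsilon_{i_1},H_{11}\varepsilon_{j_1}}\cdots
\ip{\varepsilon_{i_l},H_{11}\varepsilon_{j_l}}\,
a_{i_1}^*\cdots a_{i_l}^*a_{j_l}\cdots a_{j_1}.
\end{gather*}
These sums are limits of partial sums over indices $\leq N$. They act as follows,
independently of the basis. The operator $C$ is exterior multiplication by a
two--particle vector, and is bounded on each $n$--particle space. On
$f_1\wedge\dots\wedge f_n$, the operator $D$ removes two factors $f_i,f_j$ with
coefficient $(-1)^{i+j-1}\ip{\Gamma Rf_i,f_j}$ and sums over $i<j$. The operator
$M_l/l!$ applies $H_{11}$ to $l$ of the factors and sums over all choices.

In particular $D$ and $M_l$ preserve $\DD$, and the sums over $l_2,l_3$ in
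\eqref{wick} are finite on each vector of $\DD$. Moreover $\sum_lM_l/l!$ is the
map $S^\wedge:f_1\wedge\dots\wedge f_n\mapsto Sf_1\wedge\dots\wedge Sf_n$.
Therefore
\[
E=e^C\,S^\wedge\,e^D .
\]

\begin{Lem}\label{lem:gauss}
The series $e^C$, and hence $E$, converges on $\DD$. The space
$\GG_T:=\ran(P_1-T^*)$ is a polarization, $\Gamma\GG_T=\ker(P_1-T)$, and
\[
\Omega_T:=\det(P_1+TT^*)^{-1/4}e^C\Omega
\]
is a vacuum for $\GG_T$.
\end{Lem}

\begin{proof}
The antilinear map $J:=T\Gamma$ on $\KK_1$ satisfies $\ip{f,Jg}=-\ip{g,Jf}$ and
$J^2=-TT^*$, so $\|Jf\|^2=\ip{f,TT^*f}$. Let $v$ be a unit eigenvector of $TT^*$
with eigenvalue $\lambda^2$, $\lambda>0$. Then $u:=Jv/\lambda$ is a unit vector
orthogonal to $v$, $Ju=-\lambda v$, and $J$ preserves $\{u,v\}^\perp$. Exhausting
the eigenspaces of the compact operator $TT^*$ in this way, we obtain orthonormal
vectors $u_1,v_1,u_2,v_2,\dots$ with $J=0$ on their orthogonal complement. Thus
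$C=\sum_j\lambda_j\pi(u_j)\pi(v_j)$. The summands commute and have square zero,
so
\[
e^C\Omega=\sum_{I\text{ finite}}\ \prod_{j\in I}
\bigl(\lambda_j\pi(u_j)\pi(v_j)\bigr)\,\Omega .
\]
This is an orthogonal sum with squared norm
$\prod_j(1+\lambda_j^2)=\det(P_1+TT^*)^{1/2}<\infty$. Since $C$ commutes with the
bounded operators $\pi(f)$, $f\in\KK_1$, the series converges on all of $\DD$.

The CAR give $[C,\pi(k)]=\pi(Tk)$ on finite particle vectors and
$[D,\pi(k)]=\pi(Rk)$ on $\DD$. As $T^2=R^2=0$, it follows that on $\DD$
\begin{equation}\label{comm}
\pi(k)e^C=e^C\pi(k-Tk),\qquad\pi(k+Rk)e^D=e^D\pi(k),\qquad k\in\KK .
\end{equation}
Finally, $\GG_T$ is the graph of $-T^*$ and so is closed. By antisymmetry,
$\Gamma\GG_T=\ran(P_2+T)=\ker(P_1-T)=\GG_T^\perp$. For $k$ in this space we have
$k-Tk=P_2k$, so $\pi(k)e^C\Omega=0$ by \eqref{comm}.
\end{proof}

Given any antisymmetric Hilbert--Schmidt operator $T:\KK_2\to\KK_1$, we now choose
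the other components of $H$ as in \cite{B95}:
\begin{equation}\label{H}
H=H(T):=\begin{pmatrix}S-P_1&T\\ R&P_2-S^t\end{pmatrix},\qquad
S:=V_{11}-TV_{21},\qquad R:=S^tV_{21}.
\end{equation}
By \eqref{rel}, $R=V_{11}^tV_{21}+V_{21}^tTV_{21}$ is antisymmetric, and hence so
is $H(T)$.

\begin{Lem}\label{lem:E}
For $H=H(T)$ and $f\in\KK_1$ we have $\pi(Vf)E=E\pi(f)$ on $\DD$.
\end{Lem}

\begin{proof}
The definition of $S^\wedge$ gives $\pi(Sf)S^\wedge=S^\wedge\pi(f)$ and
$a(h)S^\wedge=S^\wedge a(S^*h)$ for $h\in\KK_1$. The latter says
$\pi(g)S^\wedge=S^\wedge\pi(S^tg)$ for $g\in\KK_2$. Since $Vf-TVf=Sf+V_{21}f$,
we obtain from \eqref{comm}
\[
\pi(Vf)E=e^C\pi(Sf+V_{21}f)S^\wedge e^D=e^CS^\wedge\pi(f+Rf)e^D=E\pi(f).
\qedhere
\]
\end{proof}

\subsection{The Associate and the Decomposition of $\ker V^*$}

By \eqref{rel}, $P_1-V_{11}^*V_{11}$ is compact. So $V_{11}$ has closed range and
\[
\NN:=\ker V_{11}
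\]
has finite dimension $L$. Note that $\ker V_{22}=\Gamma\NN$. Let $V_{11}^{-1}$ be
the bounded operator which inverts $V_{11}:\KK_1\ominus\NN\to\ran V_{11}$ and
vanishes on $\ker V_{11}^*$, and let $V_{22}^{-1}$ be its conjugate.

We call an antisymmetric Hilbert--Schmidt operator $T:\KK_2\to\KK_1$
\emph{adapted} to $V$ if
\begin{equation}\label{adapted}
TV_{22}=V_{12}\ \text{ on }\KK_2\ominus\Gamma\NN,\qquad
TV_{21}=0\ \text{ on }\NN .
\end{equation}
These conditions and the following solution are due to Binnenhei.

\begin{Lem}\label{lem:assoc}
The operator
$\Lambda_{12}:=V_{12}V_{22}^{-1}-(V_{11}^{-1})^*V_{21}^*P_{\ker V_{22}^*}$
is adapted to $V$.
\end{Lem}

\begin{proof}
Put $Z:=V_{12}V_{22}^{-1}$ and let $p:=V_{22}V_{22}^{-1}$, the projection onto
$\ran V_{22}$. Then $Z^t=(V_{11}^{-1})^*V_{21}^*$ and
\[
\Lambda_{12}=Z-Z^t(P_2-p)=(Z-Z^t)+(V_{22}^{-1})^t\,(V_{12}^tV_{22})\,V_{22}^{-1}.
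\]
This operator is Hilbert--Schmidt, and it is antisymmetric by \eqref{rel}. The
first condition in \eqref{adapted} holds because $\Lambda_{12}V_{22}=ZV_{22}$.
For $e\in\NN$, \eqref{rel} gives $V_{21}^*V_{21}e=e$ and
$V_{22}^*V_{21}e=V_{11}^tV_{21}e=-V_{21}^tV_{11}e=0$. Hence
$\Lambda_{12}V_{21}e=-(V_{11}^{-1})^*e=0$.
\end{proof}

Let us identify $H(\Lambda_{12})$. Inserting
$\Lambda_{12}=-\Lambda_{12}^t=-Z^t+P_{\ker V_{11}^*}Z$ and
$Z^tV_{21}=(V_{11}^{-1})^*-V_{11}$ into \eqref{H}, we find
\[
S=(V_{11}^{-1})^*-P_{\ker V_{11}^*}V_{12}V_{22}^{-1}V_{21}.
\]
So $H(\Lambda_{12})$ is, entry by entry, the \emph{associate} $\Lambda(V)$ of
\cite[Section 4.1]{B95}. The other choices allowed there are the operators
$H(\Lambda_{12}+h)$ with $h:\KK_2\to\KK_1$ antisymmetric, Hilbert--Schmidt and
zero on $\ran V_{22}\oplus V_{21}\NN$. Each such $\Lambda_{12}+h$ is adapted. We
cover all of them by letting $T$ be any adapted operator from now on.

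\begin{Lem}\label{lem:split}
Put $\LL:=(\KK_1\ominus\NN)\oplus\Gamma\NN$ and $\kk:=\GG_T\cap\ker V^*$. Then
\[
\GG_T=V\LL\oplus\kk,\qquad\ker V^*=\kk\oplus\Gamma\kk .
\]
In particular $m:=\dim\kk=\frac12\ind V^*$.
\end{Lem}

\begin{proof}
Condition \eqref{adapted} says that $P_1-T$ vanishes on $V\Gamma\LL$. Thus
$V\Gamma\LL\subset\Gamma\GG_T=\GG_T^\perp$ and $V\LL\subset\GG_T$. Since
$\KK=\LL\oplus\Gamma\LL$, a vector of $\GG_T$ is orthogonal to $V\LL$ if and only
if it is orthogonal to $\ran V$. This is the first identity. Adding its conjugate
gives $\KK=\ran V\oplus\kk\oplus\Gamma\kk$.
\end{proof}

\subsection{Normal Form and Completeness}

Let $\Theta$ be the parity operator, equal to $(-1)^n$ on $n$--particle vectors,
and put $\psi(k):=\pi(k)\Theta$. Since $\Theta$ anticommutes with every $\pi(k)$,
\begin{equation}\label{twist}
[\pi(k),\psi(k')]=\ip{\Gamma k',k}\Theta .
\end{equation}
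Choose an orthonormal basis $(k_j)$ of $\kk$, and an orthonormal basis
$(e_r)_{r\geq1}$ of $\KK_1$ such that $e_1,\dots,e_L$ span $\NN$. Put
$A_r:=\psi(\Gamma e_r)$ and $A_{V,r}:=\psi(V\Gamma e_r)$. Let $E$ be the
exponential \eqref{wick} for $H=H(T)$, and define on $\DD$, for $0\leq n\leq L$,
\[
X_n:=\sum_{s=0}^n\sum_\sigma(-1)^s\sign\sigma\;
A_{V,\sigma(1)}\cdots A_{V,\sigma(s)}\,E\,A_{\sigma(s+1)}\cdots A_{\sigma(n)} .
\]
Here $\sigma$ runs over the permutations of $\{1,\dots,n\}$ which increase on
$\{1,\dots,s\}$ and on $\{s+1,\dots,n\}$. Binnenhei's operators are
\begin{equation}\label{Psi}
\begin{split}
\Psi_0(V)&:=\det(P_1+TT^*)^{-1/4}X_L,\\
\Psi_\beta(V)&:=\psi(k_{\beta_1})\cdots\psi(k_{\beta_l})\Psi_0(V),
\end{split}
\end{equation}
where $\beta=\{\beta_1<\dots<\beta_l\}$ is a finite set of indices of the basis
$(k_j)$, and $\beta=\emptyset$ gives $\Psi_0(V)$. There are $2^m$ of them; for
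$m=\infty$ this means countably infinitely many.

\begin{Lem}\label{lem:create}
For all $\beta$ and all $f\in\KK_1$ we have
$\pi(Vf)\Psi_\beta(V)=\Psi_\beta(V)\pi(f)$ on $\DD$.
\end{Lem}

\begin{proof}
The $X_n$ satisfy
\[
X_0=E,\qquad X_n=X_{n-1}A_n+(-1)^nA_{V,n}X_{n-1}.
\]
Indeed, the index $n$ is the last one either to the right or to the left of $E$.
Terms of the first kind sum to $X_{n-1}A_n$. In a term of the second kind,
$\sigma(s)=n$ accounts for $n-s$ inversions, moving $A_{V,n}$ to the front takes
$s-1$ anticommutations, and lowering $s$ by one gives a further sign. The total
sign is $(-1)^n$.

We show $\pi(Vf)X_n=X_n\pi(f)$ by induction; the case $n=0$ is
Lemma~\ref{lem:E}. By \eqref{twist}, both $[\pi(f),A_n]$ and $[\pi(Vf),A_{V,n}]$
equal $\ip{e_n,f}\Theta$. The induction hypothesis therefore gives
\[
\pi(Vf)X_n-X_n\pi(f)=\ip{e_n,f}\bigl(X_{n-1}\Theta+(-1)^n\Theta X_{n-1}\bigr).
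\]
This vanishes, because each term of $X_{n-1}$ consists of the even operator $E$
and $n-1$ odd factors. Finally, each $\psi(k_j)$ commutes with $\pi(Vf)$ by
\eqref{twist}, since $\Gamma k_j\perp\ran V$.
\end{proof}

\begin{Th}[Binnenhei]\label{th:main}
Let $V$ be an arbitrary Bogoliubov operator.

\noindent a) $\varrho_V$ is implementable in the Fock representation $\pi$ if and
only if $V_{12}$ is Hilbert--Schmidt.

\noindent b) In this case, let $T$ be adapted to $V$, for instance
$T=\Lambda(V)_{12}$. Then $\ker V^*\cap\ran(P_1-T^*)$ has dimension
$m=\frac12\ind V^*\leq\infty$, and the $2^m$ operators $\Psi_\beta(V)$ in
\eqref{Psi} extend to isometries of $\FF$ which implement $\varrho_V$.

\noindent c) Every implementing sequence has length $2^m$. For finite $m$ this
equals $[\CK:\varrho_V(\CK)]^{1/2}$.
\end{Th}

\begin{proof}
By Lemmas~\ref{lem:index}, \ref{lem:nec} and \ref{lem:assoc} it is enough to
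prove b). The dimension was found in Lemma~\ref{lem:split}. By the same lemma,
the vectors
\[
V\Gamma e_r\quad(r\leq L),\qquad Ve_r\quad(r>L),\qquad k_j
\]
form an orthonormal basis of $\GG_T$. As $A_r\Omega=0$, only the term $s=L$ of
$X_L$ contributes on $\Omega$. Since $E\Omega=e^C\Omega$ is even,
\[
\Phi:=\Psi_0(V)\Omega=\pm\pi(V\Gamma e_1)\cdots\pi(V\Gamma e_L)\Omega_T .
\]
By Lemmas~\ref{lem:gauss} and \ref{lem:basis}\,b), $\Phi$ is a vacuum for the
polarization $V\KK_1\oplus\kk$, which has the orthonormal basis consisting of all
$Ve_r$ and all $k_j$. Also $\Theta\Phi=\pm\Phi$. So Lemma~\ref{lem:create} gives,
for $f_1,\dots,f_n\in\KK_1$,
\begin{equation}\label{key}
\Psi_\beta(V)\,(f_1\wedge\dots\wedge f_n)
=\pm\pi(Vf_1)\cdots\pi(Vf_n)\,\pi(k_{\beta_1})\cdots\pi(k_{\beta_l})\Phi,
\end{equation}
with a sign depending only on $\beta$ and $L$.

For finite sets $\alpha=\{\alpha_1<\dots<\alpha_n\}$ let
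$e_\alpha:=e_{\alpha_1}\wedge\dots\wedge e_{\alpha_n}$ be the usual orthonormal
basis of $\FF$. By \eqref{key} and Lemma~\ref{lem:basis}\,a),
\emph{the vectors $\Psi_\beta(V)e_\alpha$, indexed by all pairs $(\alpha,\beta)$,
form an orthonormal basis of $\FF$.} Hence the maps
$e_\alpha\mapsto\Psi_\beta(V)e_\alpha$ define isometries whose ranges are mutually
orthogonal and together span $\FF$. They agree with the $\Psi_\beta(V)$ on all of
$\DD$, because the right side of \eqref{key} is multilinear and continuous in
$f_1,\dots,f_n$. This proves \eqref{cuntz}.

Lemma~\ref{lem:create} now extends to $\FF$ by continuity, and so
\[
\pi(Vf)=\sum_\beta\pi(Vf)\Psi_\beta(V)\Psi_\beta(V)^*
=\sum_\beta\Psi_\beta(V)\pi(f)\Psi_\beta(V)^*,\qquad f\in\KK_1 .
\]
Both sides of \eqref{impl} are *--representations of $\CK$. They agree on the
elements $B(f)$, $f\in\KK_1$, which generate $\CK$ as a C*--algebra. Hence they
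are equal.
\end{proof}

As in \cite{B95}, the map
$k_{\beta_1}\wedge\dots\wedge k_{\beta_l}\mapsto\Psi_\beta(V)$ identifies the
antisymmetric Fock space over $\kk$ with the implementing Hilbert space. For
unitary $V$ we have $\kk=\{0\}$, and the argument reduces to a proof of the
Shale--Stinespring theorem together with the normal form of the unitary
implementer.

\end{document}
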